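\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\delta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathcal K}

\title{Probing a Heavy Scalar Force with Isotope Shifts:\\ A Sign Worth Keeping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
King-plot searches for a new electron--neutron force use the same Yukawa potential for scalar and vector bosons.
The leading effect of a heavy boson of mass $m$ is then absorbed into the field shift, and the signal falls as $m^{-3}$ or $m^{-4}$.
We show that this absorption fails for a scalar, because $s_{1/2}$ and $p_{1/2}$ electrons feel it with opposite signs at the nucleus.
The scalar signal falls only as $m^{-2}$, which is the slowest possible decoupling.
We derive its coefficient to all orders in $Z\alpha$, with an error bound that allows for a finite nucleus and correlated electrons, and estimate the reach of existing calcium data.
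\end{abstract}

\section{Introduction and results}

The isotope shifts of two atomic transitions obey a linear relation at leading order~\cite{King}.
A boson exchanged between electrons and neutrons can violate it~\cite{DOPS,Berengut}, and this is now tested with clock transitions in calcium~\cite{Ca} and ytterbium~\cite{Yb}.

The method is thought to lose its power quickly for a heavy boson.
Each shift falls as $m^{-2}$, but this term looks like a change of the nuclear radius and drops out of the non-linearity.
The remainder was found to scale as $m^{-3}$ in Ref.~\cite{Berengut}, and as $m^{-4}$ by Mikami, Tanaka and Yamamoto~\cite{MTY,Yamamoto}.
Ref.~\cite{Yamamoto} left open whether the relativistic effects studied in Ref.~\cite{FGV} change this conclusion.
The Dirac calculation of Ref.~\cite{TY} found an enhancement from $p_{1/2}$ states, but again the limit $m^{-4}$, with identical bounds for scalars and vectors.
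The cancellation of the leading term is still assumed in the global analysis of Ref.~\cite{kifit} and in the recent review~\cite{review}.

These works average the potential over the charge density $\psi^\dagger\psi$.
A scalar, however, couples to $\bar\psi\psi$.
We find that with this density the leading term survives.
Let $X^{(0)}_{21}$ and $X^{(1)}_{21}$ be the electronic coefficients of the non-linearity for spin 0 and spin 1.
In the setting of Refs.~\cite{MTY,Yamamoto,TY}, the result is
\begin{equation}
 X^{(0)}_{21}=-\frac{2P_{21}}{m^2}+O(m^{-4}),\qquad X^{(1)}_{21}=O(m^{-4}).
 \label{EqSimple}
\end{equation}
Here $P_{21}$ is the King-plot combination of the $p_{1/2}$ densities at the nucleus.
It is non-zero, for example, for the Ca$^+$ and Yb$^+$ transitions studied in those papers.

Our general result is Eq.~\eqref{EqMain}.
It covers extended charge and neutron distributions and many-electron wave functions.
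For $m_e\ll m\ll 1/R$, where $R$ is the nuclear radius, it gives a scalar signal proportional to $m^{-2\gamma}$ with $\gamma=\sqrt{1-(Z\alpha)^2}$.
The vector signal is smaller by at least one power of $m$.
For a point nucleus we obtain the coefficient of $P_{21}$ in closed form.
In calcium at $m=10$ MeV it is about 70 times larger for a scalar than for a vector.
A simple atomic model then places the reach of the data of Ref.~\cite{Ca} at $|g_eg_n|\sim4\times10^{-9}\,(m/\mathrm{MeV})^2$.
This last number is an estimate, not a confidence limit.

Several ingredients are known.
The equivalence of the two parities for a massless electron is used in electron scattering~\cite{YRW}.
The weak state dependence of orbital shapes near the nucleus underlies the theory of the field shift~\cite{Seltzer,Blundell}.
The closest idea is in Ref.~\cite{Burgess}, where scalar and vector contact couplings enter the $s_{1/2}$ and $p_{1/2}$ levels through their sum and their difference.
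Contact operators acting on $p$ states also occur in the effective theory of Standard Model non-linearities~\cite{Assi}.
To our knowledge, the consequence for the decoupling of a new boson in King plots has not been derived before.

\section{A sign worth keeping}

For a boson of spin $\sigma=0,1$, the isotope shift of a transition $t$ is
\begin{equation}
 \de\nu_t=G_t\,\de\mu+F_t\,\de\langle r^2\rangle+(-1)^{\sigma+1}\frac{g_eg_n}{4\pi}X^{(\sigma)}_t\,\de A .
\end{equation}
The terms are the mass, field and particle shifts.
We work to first order in $g_eg_n$ and omit radiative corrections.
Eliminating $\de\langle r^2\rangle$ between two transitions, with $F_1\neq0$, gives
\begin{equation}
 \frac{\de\nu_2}{\de\mu}=F_{21}\frac{\de\nu_1}{\de\mu}+G_{21}
 +(-1)^{\sigma+1}\frac{g_eg_n}{4\pi}X^{(\sigma)}_{21}\frac{\de A}{\de\mu}.
\end{equation}
Here $F_{21}=F_2/F_1$, and for every other quantity we write $Y_{21}=Y_2-F_{21}Y_1$.

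We take a spherical nucleus with a bounded, non-negative charge density supported in $r\le R$.
Its potential $V$ satisfies $-a\le rV(r)<0$, where $a=Z\alpha<1$.
The field-shift potential $V_F=\partial V/\partial\langle r^2\rangle$ vanishes for $r>R$.
We take it to be non-negative, as it is for a dilation of the charge.
The added neutrons have a spherical probability density $\rho_n$ in $r\le R$, which may be point-like.
They generate the potential
\begin{equation}
 w(r)=\int d^3r'\,\rho_n(r')\,\frac{e^{-m|\vec r-\vec r\,'|}}{|\vec r-\vec r\,'|}.
\end{equation}

Let $y=(y_1,y_2)^T$ contain the upper and lower radial functions of a Dirac orbital with angular quantum number $\kappa$, normalized by $\int dr\,|y|^2=1$.
The $s_{1/2}$ and $p_{1/2}$ waves have $\kappa=-1$ and $\kappa=+1$.
For energy $m_e+E$ and a screening potential $V_{\rm el}$, the radial equation is
\begin{equation}
 y'=(M_\kappa+B+\epsilon J)\,y,\qquad M_\kappa=-\frac{\kappa}{r}\beta-VJ,\qquad \epsilon=E-V_{\rm el}(r),
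 \label{EqDirac}
\end{equation}
where
\begin{equation}
 \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 B=\begin{pmatrix}0&2m_e\\0&0\end{pmatrix}.
\end{equation}

We do not assume that the atom is described by Eq.~\eqref{EqDirac}.
For a many-electron transition, let $d_{ij}$ be the change of the real part of the one-body density matrix in the wave $\kappa$, summed over magnetic quantum numbers.
Put $\rho_{t\kappa}(r)=\sum_{ij}d_{ij}\,y^{(i)}y^{(j)T}$.
Then
\begin{equation}
 F_t=\sum_\kappa\int dr\,V_F\tr\rho_{t\kappa},\qquad
 X^{(\sigma)}_t=\sum_\kappa\int dr\,w\tr(\Gamma_\sigma\rho_{t\kappa}),\qquad
 \Gamma_0=\beta,\quad \Gamma_1=1 .
 \label{EqInt}
\end{equation}
The usual treatment sets $\Gamma_\sigma=1$ for both spins.
We assume the regular behaviour at the origin,
\begin{equation}
 \rho_{t,-1}=S_t\,r^2\begin{pmatrix}1&0\\0&0\end{pmatrix}+O(r^3),\qquad
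 \rho_{t,+1}=P_t\,r^2\begin{pmatrix}0&0\\0&1\end{pmatrix}+O(r^3),
 \label{EqOrigin}
\end{equation}
with all other waves together of order $r^4$.
This defines the contact coefficients $S_t$ and $P_t$.
Note that a $p_{1/2}$ electron reaches the origin through its lower component, on which $\beta=-1$.

\paragraph{A light mediator.}
The difference $X^{(0)}_t-X^{(1)}_t$ involves only the lower components, so for a long-range force it is a relativistic correction.
It still matters for fine-structure lines, whose whole shift is relativistic.

Take $m=0$ and the line $np_{1/2}\to np_{3/2}$ of a hydrogen-like ion, at leading order in $a$.
Its energy is $\nu=m_ea^4/(4n^3)$, so the Hellmann--Feynman theorem gives $X^{(1)}=-\partial\nu/\partial a=-m_ea^3/n^3$.
From $y_2=(y_1'+\kappa y_1/r)/(2m_e)$, the change of $y_2^2$ in the transition is $-3(y_1^2/r)'/(4m_e^2)$.
An integration by parts yields
\begin{equation}
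 X^{(0)}-X^{(1)}=\frac{3\langle r^{-3}\rangle}{2m_e^2}=\frac{m_ea^3}{2n^3},
 \qquad\text{so that}\qquad X^{(0)}=\tfrac12X^{(1)} .
 \label{EqHalf}
\end{equation}
This reflects the reversed spin--orbit coupling of a scalar potential~\cite{Furry}.
For such a line, the usual treatment overestimates the shift from a light scalar by a factor of two.

\paragraph{A heavy mediator.}
We first adopt the setting of Refs.~\cite{MTY,Yamamoto,TY}.
There $w=e^{-mr}/r$, the electron densities are smooth at the origin, and $F_t$ is the first Seltzer coefficient, proportional to $S_t+P_t$.
The spherical average of a smooth density has no term linear in $r$.
Equation~\eqref{EqOrigin} therefore gives
\begin{equation}
 \sum_\kappa\tr\rho_{t\kappa}=(S_t+P_t)r^2+O(r^4),\qquad
 \sum_\kappa\tr\beta\rho_{t\kappa}=(S_t-P_t)r^2+O(r^4).
\end{equation}
Integration with $w$ turns $r^2$ into $m^{-2}$ and $O(r^4)$ into $O(m^{-4})$.
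The definition of $F_{21}$ implies $S_{21}+P_{21}=0$.
This proves Eq.~\eqref{EqSimple}.
The power $m^{-2}$ cannot be improved, since each $X_t$ is itself $O(m^{-2})$.

The transition pairs of Ref.~\cite{TY} are $(4s\to4p_{1/2},\,3d\to4p_{1/2})$ in Ca$^+$ and $(6s\to6p_{1/2},\,4f\to6s)$ in Yb$^+$, treated in the one-electron model.
Let $A_s,A_p>0$ be the values of $|y|^2/r^2$ at the origin for the $s$ and $p_{1/2}$ orbitals.
Both pairs give
\begin{equation}
 P_{21}=\frac{A_sA_p}{A_s-A_p}\neq0 .
\end{equation}
Thus the cancellation of a common $s$ state, noted in Refs.~\cite{MTY,Yamamoto}, does not remove the scalar signal.

\paragraph{The general bound.}
In a heavy atom the densities vary appreciably across the nucleus, so their values at the origin are not enough.
We now return to the full integrals~\eqref{EqInt}.

Let $y_0$ be the regular solution of the massless equation $y_0'=M_{-1}y_0$, with $y_0\simeq(r,0)^T$ at the origin.
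It depends only on the nuclear charge distribution.
Define
\begin{equation}
 u=|y_0|^2,\qquad v=y_0^T\beta y_0,\qquad \Theta_u=\int dr\,uw,\qquad \Theta_v=\int dr\,vw ,
\end{equation}
and put $C=1+a/\gamma$ and $\lambda=5Cm_e$.
For $\kappa=\pm1$, binding energies and electron--electron interactions enter through
\begin{equation}
 Q_{t\kappa}=\rho_{t\kappa}'-(M_\kappa+B)\rho_{t\kappa}-\rho_{t\kappa}(M_\kappa+B)^T .
 \label{EqQ}
\end{equation}
With $\|\cdot\|_1$ the trace norm, we measure these effects and the higher waves by
\begin{equation}
 q_t=\sup_r\frac{\sum_{|\kappa|=1}\|Q_{t\kappa}\|_1}{u\,e^{\lambda r}},\qquad
 h_t=\sup_r\frac{\sum_{|\kappa|\ge2}\|\rho_{t\kappa}\|_1}{r^2u\,e^{\lambda r}} .
\end{equation}
These constants do not depend on $m$, and spectator electrons cancel in them.
We assume that they are finite.
This holds for any wave function built from finitely many regular orbitals, as in Dirac--Fock and configuration-interaction calculations.
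Indeed, such orbitals have $y'-M_\kappa y=O(r)$, so $Q_{t\kappa}=O(r^2)$.

Write $\ell=R+1/m$, $q=q_2+|F_{21}|q_1$ and $h=h_2+|F_{21}|h_1$.
Our main result is that, for $\lambda\ell\le1/2$,
\begin{equation}
 \boxed{\begin{aligned}
 &\big|X^{(0)}_{21}+2P_{21}\Theta_v\big|\le c\,\Theta_u\,\mathcal E,\qquad
 \big|X^{(1)}_{21}\big|\le c\,\Theta_u\,\mathcal E,\\
 &\mathcal E=|P_{21}|\,m_e\ell+q\ell+h\ell^2,\qquad \gamma\Theta_u\le\Theta_v\le\Theta_u ,
 \end{aligned}}
 \label{EqMain}
\end{equation}
where $c$ depends only on $a$.
Every term in $\mathcal E$ contains the short distance $\ell$, while the scalar term $2P_{21}\Theta_v$ has no such suppression.
The proof has four steps.

\emph{Step 1: the massless solution.}
Write $y_0=\sqrt u\,e_1$ with $e_1=(\cos\theta,-\sin\theta)^T$.
Its equation becomes
\begin{equation}
 r\theta'=-rV-\sin2\theta,\qquad ru'=2u\cos2\theta,\qquad \theta(0)=0 .
\end{equation}
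Since $0<-rV\le a$, we have $\theta'>0$ just below $\theta=0$ and $\theta'<0$ just above $\theta=\frac12\arcsin a$.
The angle therefore stays between these values.
As $v=u\cos2\theta$, it follows that
\begin{equation}
 0\le\sin2\theta\le a,\qquad \gamma u\le v\le u,\qquad 2\gamma\le ru'/u\le2 .
 \label{EqUV}
\end{equation}
This proves the bounds on $\Theta_v$.

The matrix $J$ is orthogonal, with $M_{+1}=JM_{-1}J^T$ and $J^T\beta J=-\beta$.
Hence $Jy_0$ is the regular massless $p_{1/2}$ solution.
It has the same charge density $u$ and the opposite scalar density $-v$ at every radius.

\emph{Step 2: propagation away from the origin.}
Write any solution of $y'=M_{-1}y$ as $\xi e_1+\eta e_2$, with $e_2=(\sin\theta,\cos\theta)^T$.
Then
\begin{equation}
 r\xi'=\xi\cos2\theta+2\eta\sin2\theta,\qquad r\eta'=-\eta\cos2\theta .
\end{equation}
In this orthonormal frame, the propagator from $r_1$ to $r\ge r_1$ is
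\begin{equation}
 T_0(r,r_1)=\sqrt{\frac{u(r)}{u(r_1)}}\begin{pmatrix}1&k\\0&u(r_1)/u(r)\end{pmatrix},\qquad
 k=\int_{r_1}^r\frac{dx}{x}\,\frac{u(r_1)}{u(x)}\,2\sin2\theta .
\end{equation}
By Eq.~\eqref{EqUV}, $u(r_1)/u(x)\le(r_1/x)^{2\gamma}$, so $0\le k\le a/\gamma$.
Thus $\|T_0\|\le C\sqrt{u(r)/u(r_1)}$.
Conjugation with $J$ gives the same bound for $\kappa=+1$.

Now add to $M_\kappa$ any matrix of norm at most $b$.
Variation of constants and Gr\"onwall's inequality bound the new propagator $T$, and the regular solution $y$ with the same leading term as $y_0$:
\begin{equation}
 \|T(r,r_1)\|\le C\sqrt{\frac{u(r)}{u(r_1)}}\;e^{Cb(r-r_1)},\qquad
 |y-y_0|\le\sqrt u\,\big(e^{Cbr}-1\big).
 \label{EqGronwall}
\end{equation}
For $\kappa=+1$, replace $y_0$ by $Jy_0$.

Let $\hat y_\kappa$ be these solutions for the added matrix $B$, for which $b=2m_e$.
Using $\|yy^T-y_0y_0^T\|_1\le|y-y_0|(|y|+|y_0|)$, we obtain
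\begin{equation}
 \big||\hat y_\kappa|^2-u\big|\le u\,(e^{\lambda r}-1),\qquad
 \big|\hat y_\kappa^T\beta\hat y_\kappa+\kappa v\big|\le u\,(e^{\lambda r}-1).
 \label{EqMass}
\end{equation}

\emph{Step 3: the many-electron density.}
Put $\Delta_{t,-1}=\rho_{t,-1}-S_t\hat y_{-1}\hat y_{-1}^T$ and $\Delta_{t,+1}=\rho_{t,+1}-P_t\hat y_{+1}\hat y_{+1}^T$.
For the other waves put $\Delta_{t\kappa}=\rho_{t\kappa}$.
For $\kappa=\pm1$, Eq.~\eqref{EqQ} integrates to
\begin{equation}
 \Delta_{t\kappa}(r)=T(r,r_1)\Delta_{t\kappa}(r_1)T(r,r_1)^T+\int_{r_1}^r dx\,T(r,x)Q_{t\kappa}(x)T(r,x)^T .
\end{equation}
The first term vanishes as $r_1\to0$, because $\Delta_{t\kappa}(r_1)=O(r_1^3)$ and $\|T\|^2=O(r_1^{-2})$.
Equation~\eqref{EqGronwall} and the definitions of $q_t$ and $h_t$ then give
\begin{equation}
 \sum_\kappa\|\Delta_{t\kappa}(r)\|_1\le u(r)\,\chi_t(r),\qquad
 \chi_t(r)=(C^2q_tr+h_tr^2)\,e^{\lambda r}.
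 \label{EqRest}
\end{equation}

\emph{Step 4: the King combination.}
Define the transition-independent quantities
\begin{equation}
 x^{(\sigma)}_\kappa=\int dr\,w\,\hat y_\kappa^T\Gamma_\sigma\hat y_\kappa,\qquad
 f_\kappa=\int dr\,V_F|\hat y_\kappa|^2,\qquad
 \K^{(\sigma)}=x^{(\sigma)}_{+1}-\frac{f_{+1}}{f_{-1}}\,x^{(\sigma)}_{-1}.
\end{equation}
We call $\K^{(\sigma)}$ the kernel.
Subtracting $(x^{(\sigma)}_{-1}/f_{-1})F_t$ from $X^{(\sigma)}_t$ removes $S_t$ and leaves $X^{(\sigma)}_{21}$ unchanged.
Hence, exactly,
\begin{equation}
 X^{(\sigma)}_{21}=P_{21}\K^{(\sigma)}+\mathcal R_{21},\qquad
 \mathcal R_t=\sum_\kappa\int dr\,\tr\Big[\Big(w\Gamma_\sigma-\frac{x^{(\sigma)}_{-1}}{f_{-1}}V_F\Big)\Delta_{t\kappa}\Big].
 \label{EqExact}
\end{equation}

Let a bar denote the average with weight $uw/\Theta_u$, and put $\de_w=\overline{e^{\lambda r}}-1$ and $\de_R=e^{\lambda R}-1<1$.
By Eq.~\eqref{EqMass}, $x^{(0)}_\kappa$ and $x^{(1)}_\kappa$ lie within $\de_w\Theta_u$ of $-\kappa\Theta_v$ and $\Theta_u$, respectively.
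Each $f_\kappa$ equals $\int dr\,uV_F$ up to a relative error $\de_R$.
Together with Eq.~\eqref{EqRest}, this gives
\begin{align}
 \max\Big\{\big|\K^{(0)}+2\Theta_v\big|,\ \big|\K^{(1)}\big|\Big\}&\le2\Theta_u\,\frac{\de_w+\de_R}{1-\de_R},
 \label{EqB1}\\
 |\mathcal R_t|&\le\Theta_u\Big[\overline{\chi_t}+\frac{1+\de_w}{1-\de_R}\,\chi_t(R)\Big].
 \label{EqB2}
\end{align}

It remains to bound the averages.
For $r>R$ we have $w\propto e^{-mr}/r$.
The weight there is $(r-R)e^{-mr}$ times a factor proportional to $(u/r^2)\,r/(r-R)$, and this factor decreases by Eq.~\eqref{EqUV}.
A decreasing factor can only lower the mean of an increasing function $\varphi$, and so can the weight at $r\le R$.
Therefore
\begin{equation}
 \overline\varphi\le m^2\int_0^\infty dx\,x\,e^{-mx}\varphi(R+x).
\end{equation}
For $\lambda\ell\le1/2$ this yields $\de_w=O(m_e\ell)$ and $\overline{\chi_t}=O(q_t\ell+h_t\ell^2)$, with constants depending only on $a$.
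The same estimates hold for $\de_R$ and $\chi_t(R)$.
Inserting them in Eqs.~\eqref{EqExact}--\eqref{EqB2} completes the proof of Eq.~\eqref{EqMain}.

To see the size of $q_t$, take orbitals obeying Eq.~\eqref{EqDirac} with $|\epsilon|\le\epsilon_0\le m_e/2$.
Each contributes $\epsilon[J,yy^T]$ to $Q$, with trace norm $2|\epsilon||y|^2$.
Equation~\eqref{EqGronwall} then gives $q_t\le2\epsilon_0\sum_i|d_{ii}|A_i$, where $A_i$ is the value of $|y^{(i)}|^2/r^2$ at the origin.
For valence orbitals one typically has $\epsilon_0\lesssim a^2m_e$, $A_p\sim a^2A_s$ and $h_t\lesssim m_e^2A_p$.
When $|P_{21}|\sim A_p$, the relative correction to the scalar term is thus of order $m_e\ell$.

As $m\to\infty$, the function $m^2w/4\pi$ tends weakly to $\rho_n$.
Since $v/r^2$ is bounded and continuous,
\begin{equation}
 \lim_{m\to\infty}m^2\Theta_v=\int d^3r\,\rho_n\,\frac{v}{r^2}\ \ge\ \gamma\,\frac{u(R)}{R^2}>0 .
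\end{equation}
The $m^{-2}$ law therefore persists for an extended nucleus.
In this more general setting a vector can also have an $m^{-2}$ tail, but Eq.~\eqref{EqMain} suppresses it by a factor that is typically of order $m_eR$.

\paragraph{The region between.}
Outside the nucleus, $y_0$ is a combination of $r^{\gamma}$ and $r^{-\gamma}$.
The first is present because $u$ increases.
For $mR\ll1$ we may take the limit $R\to0$ and rescale $y_0$ so that $u=r^{2\gamma}$, absorbing the factor into $S_t$ and $P_t$.
Then $v=\gamma u$ and $f_{+1}/f_{-1}=1$, and the kernels can be computed exactly.

With $D=r\,d/dr$, the components of $\hat y_\kappa$ obey
\begin{equation}
 a\,y_1=(\kappa-D)y_2,\qquad D^2y_2=(\gamma^2-2am_er)\,y_2 .
\end{equation}
The second equation is Bessel's equation.
With our normalization its regular solution satisfies
\begin{equation}
 y_2^2=\frac{1+\kappa\gamma}{2N}\,j(r),\qquad j(r)=J_{2\gamma}\big(\sqrt{8am_er}\,\big)^2,\qquad
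 N=\frac{(2am_e)^{2\gamma}}{\Gamma(2\gamma+1)^2}.
\end{equation}
Squaring the first equation and using the second gives
\begin{equation}
 a^2(y_1^2-y_2^2)=\big(2am_er-\kappa D+\tfrac12D^2\big)\,y_2^2 .
\end{equation}
Weber's integral~\cite{DLMF} reads
\begin{equation}
 m\int_0^\infty dr\,e^{-mr}j(r)=e^{-z}I_{2\gamma}(z)\equiv\phi(z),\qquad z=\frac{4am_e}{m}.
\end{equation}
The integrals of $2am_er\,j$, $Dj$ and $D^2j$ against $e^{-mr}/r$ are therefore $z\phi/2$, $\phi$ and $z\phi'$.
We combine them using $zI_{2\gamma}'=2\gamma I_{2\gamma}+zI_{2\gamma+1}$, and add $2y_2^2$ to pass to the charge density.
The result is
\begin{align}
 \K^{(0)}&=-\frac{e^{-z}}{N}\Big[I_{2\gamma}(z)-\frac{\gamma z}{2a^2}I_{2\gamma+1}(z)\Big],\\
 \K^{(1)}&=\K^{(0)}+\frac{2\gamma}{N}\int_0^z\frac{dx}{x}\,e^{-x}I_{2\gamma}(x).
\end{align}
For $m\gg m_e$ these become
\begin{align}
 \K^{(0)}&=-\frac{\Gamma(2\gamma+1)}{m^{2\gamma}}\Big[1-\frac{4am_e}{m}+O\Big(\frac{m_e^2}{m^2}\Big)\Big],
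 \label{EqK0}\\
 \K^{(1)}&=\frac{4\,\Gamma(2\gamma+1)}{(2\gamma+1)\,m^{2\gamma}}
 \Big[\frac{am_e}{m}+\big(1+O(a^2)\big)\frac{m_e^2}{m^2}+O\Big(\frac{m_e^3}{m^3}\Big)\Big].
 \label{EqK1}
\end{align}

Equation~\eqref{EqK1} contains both powers found earlier.
Its second term becomes the $m^{-4}$ of the non-relativistic $p$ wave~\cite{MTY,Yamamoto}.
Its first term, close to $m^{-3}$ in a light atom, takes over for $m\gtrsim m_e/a$.
This agrees with the many-electron calculation for argon in Table~III of Ref.~\cite{Ar}, where the reach worsens by about $10^3$ between 1 and 10 MeV.
The remainder $\mathcal R_{21}$ can modify the coefficients of these two terms, but it cannot produce a slower fall.

The ratio of the kernels is approximately
\begin{equation}
 \left|\frac{\K^{(0)}}{\K^{(1)}}\right|\simeq\frac{(2\gamma+1)\,m^2}{4m_e(am+m_e)} ,
\end{equation}
which is about 70 for calcium at 10 MeV.

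\paragraph{Backgrounds.}
Equation~\eqref{EqRest} shows that, at leading order, every short-range potential in Eq.~\eqref{EqInt} acts through $S_t$ and $P_t$ alone.
By Eq.~\eqref{EqMass}, a change in the shape of the nuclear charge separates the two only at relative order $m_eR$, whereas the scalar does so at order one.
Nevertheless, both non-linearities are proportional to $P_{21}$.

A generalized King plot~\cite{MTY,GKP} that eliminates two independent combinations of $S_t$ and $P_t$ therefore eliminates the leading scalar signal too.
The same happens if $p_{1/2}$ densities are avoided, as Ref.~\cite{TY} suggests.
A heavy-scalar search should keep $P_{21}$ large and constrain the short-range backgrounds by nuclear theory or by their isotope dependence.

\paragraph{An estimate for calcium.}
This part uses a simple atomic model and is not included in the results proved above.
Ref.~\cite{Ca} measured the 729 nm line of Ca$^+$ ($t=1$) and the 570 nm line $2p^2\;{}^3P_0\to{}^3P_1$ of Ca$^{14+}$ ($t=2$).
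With $x=1-M_{40}/M_A$, their Table~I gives
\begin{center}
\begin{tabular}{ccrrc}
\hline
$A$ & $x$ & $\de\nu_1/x-60$ GHz & $\de\nu_2/x-11.36$ GHz & $(A-40)/x$\\
\hline
42 & 0.047583732475 & $-1\,747\,477.84$ kHz & $-30\,741.17$ kHz & 42.03117\\
44 & 0.090862068474 & $-1\,219\,834.80$ kHz & $-19\,208.96$ kHz & 44.02277\\
46 & 0.130403608633 & $-428\,017.95$ kHz & $-1\,909.82$ kHz & 46.01100\\
48 & 0.166659782645 & $-55\,228.87$ kHz & $6\,253.24$ kHz & 48.00198\\
\hline
\end{tabular}
\end{center}
The slope is $F_{21}\simeq0.022$.
Plot each column against $\de\nu_1/x$, and take its deviations at $A=44,46$ from the line through $A=42,48$:
\begin{equation}
\begin{aligned}
 \de\nu_2/x&:\ (-2.65,\,-13.48)\ \text{kHz},\\
 x&:\ (6.150,\,-10.025)\times10^{-3},\\
 (A-40)/x&:\ (0.1299,\,-0.6757).
\end{aligned}
\end{equation}
The second-order mass shift follows the pattern of $x$.
It is removed by adding $1.630$ times the first entry to the second.
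This leaves $-17.8$ kHz in the data and $-0.464$ in the boson pattern.
The whole residual thus corresponds to a particle shift of 38 kHz per neutron.

We neglect $F_{21}P_1$, since the slope is small and $P_1$ arises only from core polarization.
For $P_2$ we use a single $2p^2$ configuration with spin--orbit constant $\zeta$.
The operator $\sum\vec l\cdot\vec s$ equals $1-\frac32N_{1/2}$, where $N_{1/2}$ counts the $p_{1/2}$ electrons.
Its value in ${}^3P_1$ is $-\frac12$.
In the basis $({}^3P_0,{}^1S_0)$ it has diagonal entries $-1,0$ and off-diagonal entry $-\sqrt2$.
The $J=0$ mixing angle $\vartheta$ and the excitation energies then satisfy
\begin{equation}
 E({}^1S_0)\sin2\vartheta=2\sqrt2\,\zeta,\qquad E({}^3P_1)=\tfrac12\zeta+E({}^1S_0)\sin^2\vartheta .
\end{equation}
The values $E({}^3P_1)\simeq1.756\times10^4\ \mathrm{cm}^{-1}$ and $E({}^1S_0)\simeq1.98\times10^5\ \mathrm{cm}^{-1}$~\cite{NIST} give $\zeta\simeq2.36\times10^4\ \mathrm{cm}^{-1}$ and $\vartheta\simeq0.17$.
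Hence $N_{1/2}$ falls from $1.63$ to $1$ in the transition.

A hydrogenic $2p$ orbital of charge $Z_*$ has $\zeta=\alpha^2Z_*^4/48$ and $A_p=3\alpha^2Z_*^5/32$ in atomic units.
This gives $Z_*\simeq17.6$ and $P_{21}\simeq-5.4\,(\alpha m_e)^3$.
With $\Theta_v\simeq m^{-2}$ for this light element, the scalar shift per neutron is
\begin{equation}
 \frac{|g_eg_n|}{4\pi}\,\big|X^{(0)}_{21}\big|\simeq11\ \text{MHz}\times|g_eg_n|\Big(\frac{\text{GeV}}{m}\Big)^2 .
\end{equation}
Requiring that it not exceed the residual gives\footnote{
The Standard Model Higgs boson has $g_eg_n/m^2\sim10^{-13}\ \mathrm{GeV}^{-2}$.
Its leading term does violate the linearity, but it remains far too small to observe.}
\begin{equation}
 |g_eg_n|\lesssim4\times10^{-9}\Big(\frac{m}{\text{MeV}}\Big)^2,\qquad m\gtrsim10\ \text{MeV}.
 \label{EqCa}
\end{equation}
With the vector kernel, the same steps give a number about 70 times weaker at 10 MeV.

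The residual is not evidence for a boson, since Ref.~\cite{Ca} finds it compatible with nuclear polarization.
Equation~\eqref{EqCa} assumes no large cancellation between the two effects, and the error of the atomic model is not controlled.
We do not claim that it surpasses limits from other methods, such as those collected in Ref.~\cite{DFFS}.

\section{Conclusion}

A heavy scalar is not absorbed into the field shift.
For transitions with $P_{21}\neq0$, its leading King non-linearity is $-2P_{21}\Theta_v$.
This scales as $m^{-2\gamma}$ below the nuclear scale and as $m^{-2}$ above it, and the latter power is optimal.
The faster decoupling found in earlier work applies to a vector.
In particular, the condition $X_2/X_1\to F_2/F_1$, which Ref.~\cite{kifit} suggests imposing on computed coefficients, must not be imposed for a scalar.

The change needed in atomic codes is one factor of $\beta$ in the Yukawa operator.
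By Eq.~\eqref{EqHalf}, it is also needed for light-scalar limits that rely on fine-structure lines.
Turning Eq.~\eqref{EqCa} into a confidence limit requires such a calculation for Ca$^{14+}$, together with an error budget for nuclear polarization.

\end{document}
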